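\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection.\alph{subsection}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}

\title{A Finite-Volume Criterion for Exponential Mixing\\
in Disordered Quantum Spin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For classical lattice systems, exponential decay of correlations can be
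certified by an estimate in a single finite box. We prove such a criterion
for Gibbs states of noncommuting quantum spin systems on $\Z^d$ with
independent random interactions of finite range. It applies in every
dimension and at every positive temperature. The couplings may be unbounded,
as in Gaussian quantum spin glasses. Suppose that in one large box the mean
influence of the boundary on the central energy term, maximized over
weakenings of the couplings, is below a fixed inverse power of the side
length. Then the disorder averages of all boundary effects and all truncated
correlations decay exponentially. The condition is also necessary for this
conclusion, and it tolerates Griffiths singularities. It follows that the
mixing regime is stable under small noncommuting perturbations, that the
quenched free energy is infinitely differentiable throughout it, and that the
Harris bound $\nu\ge 2/d$ holds at its edge.
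\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

A finite-volume criterion reduces a statement about all length scales to an
estimate on one scale. For classical spin systems the standard examples are
the Simon--Lieb inequality \cite{Si,Li} and the constructive conditions of
Dobrushin and Shlosman \cite{DS}. They show that sufficiently fast power-law
decay is in fact exponential, and that the regime of exponential decay is
open.

Disorder adds a difficulty. Even in its paramagnetic phase a random magnet
may contain arbitrarily large, strongly coupled regions, which can destroy
the analyticity of the free energy \cite{Gr}. A useful hypothesis must then
be imposed in the mean, rather than at every site. For classical systems this
\emph{Griffiths regime} has been studied by expansions and percolation methods
\cite{FI,DKP,GM}. Finite-size conditions were given by van den Berg in two
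dimensions \cite{vdB}, and by Bertini, Cirillo and Olivieri \cite{BCO}.
Related methods apply to particular quantum models with a positive path
integral \cite{CKP}.

These arguments rely on the Markov property or on positivity, and a general
quantum Gibbs state offers neither. One cannot condition on the spins outside
a box \cite{FW}, and for $d\ge2$ the imaginary-time evolution of a local
observable can diverge in finite time \cite{Bo}. For bounded interactions,
exponential clustering is known in one dimension \cite{Ar} and at high
temperature \cite{KGKRE}. Clustering assumed on all scales is known to imply
insensitivity to distant changes of the Hamiltonian \cite{BK,CMTW}.

Two recent works come closest to our subject. Rouz\'e and Stilck Fran\c ca
\cite{RS} introduced a quantum Dobrushin--Shlosman condition, which asks for
Wasserstein contraction of a block dynamics at every site, uniformly in the
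volume. They verify it for chains and for strongly mixing classical systems,
and prove that it is stable under perturbations. Yin and Khemani \cite{YK}
derive a spectral gap from a static mixing condition assumed on all scales
along a path of commuting Hamiltonians. Both hypotheses are uniform in space.
To our knowledge it has remained open whether an equilibrium estimate in one
box implies exponential decay for a general noncommuting Hamiltonian, and in
particular whether an estimate in the mean suffices in the presence of
disorder.

We prove that it does. For quantum systems with independent random
interactions of finite range this has the following consequences.
\begin{itemize}
\item[i.] \emph{Stability.} The mixing regime, Griffiths part included, is
open under perturbations of the interaction (Theorem~\ref{thm:open}).
\item[ii.] \emph{Dilute magnets.} Arbitrarily strong quantum couplings on
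subcritical percolation clusters, with weak couplings elsewhere, give
exponential decay in the mean (Corollary~\ref{cor:dilute}).
\item[iii.] \emph{Smoothness.} The quenched pressure is $C^\infty$ in the
whole mixing regime (Theorem~\ref{thm:smooth}).
\item[iv.] \emph{The Harris bound.} At an edge of the mixing regime the
decay length diverges with exponent at least $2/d$
(Theorem~\ref{thm:harris}).
\end{itemize}

\subsection{The criterion}

Each site of $\Z^d$ carries a copy of $\mathbb C^q$. We write $|x|$ for the
maximum norm and $B_r(x)=\{y:|y-x|\le r\}$. An \emph{interaction} is a family
$h=(h_x)_{x\in\Z^d}$ of random self-adjoint operators satisfying:
\begin{description}
\item[(A1)] the $h_x$ are independent, and $h_x$ is supported in $B_1(x)$;
\item[(A2)] $\sup_x\E\|h_x\|^k\le m_k<\infty$ for every $k\ge1$.
\end{description}
The inverse temperature is absorbed in $h$. Any finite range reduces to (A1)
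by grouping sites. We do not assume translation invariance, and bounded
nonrandom interactions are included. A guiding example is the quantum
Edwards--Anderson model
\[
\beta\sum_{\{x,y\}\ \mathrm{n.n.}}\ \sum_{a=1}^3
\gamma^a_{xy}\,S^a_xS^a_y+\beta\sum_x\vec b_x\cdot\vec S_x
\]
with independent Gaussian couplings $\gamma_{xy}$ and fields $\vec b_x$.

For a finitely supported $J:\Z^d\to[0,1]$, let $H(J)=\sum_yJ_yh_y$. A
\emph{boundary term} is a self-adjoint operator $W$ of finite support, with
no restriction on its norm or range. We set
\[
\av F_{J,W}=\Tr\big(Fe^{-H(J)-W}\big)\big/\Tr e^{-H(J)-W},
\]
where the traces are taken in any finite volume containing all the supports.
The quantity to be tested is
\begin{equation}\label{eq:delta}
\delta_x(L)=\min\Big\{1,\ \sup_{J,W,W'}
\big|\av{h_x}_{J,W}-\av{h_x}_{J,W'}\big|\Big\},
\qquad \delta(L)=\sup_x\E\,\delta_x(L),
\end{equation}
with $W,W'$ supported in $\{z:|z-x|\ge L\}$. The terms $h_y$ with $|y-x|>L$
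can be absorbed in $W$ and $W'$. Hence $\delta_x(L)$ depends only on the
$h_y$ with $y\in B_L(x)$. It is nonincreasing in $L$.

The conclusion concerns general observables. For finite $X\subset\Z^d$ and
$r\ge1$, put
\[
\Delta_X(r)=\sup\big|\av F_{J,W}-\av F_{J,W'}\big|,\qquad
\mathrm{Cor}_X(r)=\sup\big|\av{FF'}_{J,W}-\av F_{J,W}\av{F'}_{J,W}\big|.
\]
The suprema run over all $J$, all $F$ supported in $X$, and all $F',W,W'$
supported at distance at least $r$ from $X$, with $\|F\|,\|F'\|\le1$.

\begin{thm}\label{thm:main}
Let $\alpha>d^2$. There is $L_0$, depending only on $d,q,\alpha$ and $(m_k)$,
with the following property. If an interaction satisfies
\begin{equation}\label{eq:crit}
\delta(L)\le L^{-\alpha}\qquad\text{for some }L\ge L_0,
\end{equation}
then for all finite $X$ and all $r\ge1$
\begin{equation}\label{eq:mix}
\E\,\Delta_X(r)+\E\,\mathrm{Cor}_X(r)\le A\,|X|\,e^{-\mu r}.
\end{equation}
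The constants $A<\infty$ and $\mu>0$ depend only on $d,q,\alpha,(m_k)$
and $L$.
\end{thm}

We call an interaction \emph{mixing} if \eqref{eq:mix} holds for some $A$ and
$\mu>0$. The suprema are inside the expectation, so the volume, the boundary
terms and the observables may all depend on the disorder. In particular,
almost surely the finite-volume Gibbs states have a thermodynamic limit which
does not depend on the boundary terms.

The next statement supplies the converse, together with stability.

\begin{thm}\label{thm:open}
If $h$ is mixing, then $\delta(L)$ decays exponentially, so \eqref{eq:crit}
holds for all large $L$. Moreover, there is $\epsilon>0$ such that every
interaction $h'$ with the same bounds $(m_k)$ and with
$\sup_x\E\|h'_x-h_x\|\le\epsilon$ is mixing, with $A$ and $\mu$ independent
of $h'$.
\end{thm}

The supremum over $J$ makes the criterion sensitive to all subsystems. It can
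therefore fail because of a surface transition, and we do not claim that the
mixing regime is the whole uniqueness regime. Nor do we expect the exponent
$d^2$ to be optimal.

The proof removes interaction terms one at a time. Each removal produces a
small error, and successive errors are arranged to depend on the disorder in
disjoint boxes, so that their averages factorize. The use of depleted systems
to obtain such a factorization, and the supremum over depletions in the
hypothesis, are techniques of Aizenman, Schenker, Friedrich and Hundertmark
for the one-particle Green function \cite{ASFH}. In place of conditional
expectations we use a long quasi-local relaxation, as in \cite{CR,RS}.

The errors in this relaxation are exponentially small in the \emph{radius}
of their support, whereas a fixed-scale expansion pays exponentially for its
\emph{surface}. For $d\ge3$ these do not balance. We resolve this by removing
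each term on a scale proportional to its distance from the earlier errors.

\section{Proof of the criterion}

\subsection{Notation and the doubled system}

Fix $\eta\in(0,1/5]$ such that
\begin{equation}\label{eq:eta}
d(d+5\eta)<\alpha(1-\eta),
\end{equation}
and let $\lambda(R)=\lfloor R^{1/(d+4\eta)}\rfloor$. Positive constants $C,c$
depend only on $d,q,\eta,(m_k)$ and may change from line to line. The large
constant $R_*$ has the same dependence and is increased finitely many times.

In a finite volume $\Lambda$, regard the operators on
$(\mathbb C^q)^{\otimes\Lambda}$ as a Hilbert space, with inner product
$(\phi,\psi)=\Tr\phi^*\psi$ and norm $\|\cdot\|_2$. This \emph{doubled space}
is again a tensor product over the sites, so operators on it have supports.
Left and right multiplication by a spin operator supported in $X$ are
supported in $X$. For $H=H(J)+W$, let
\[
\Psi^H=e^{-H/2}/\|e^{-H/2}\|_2,\qquad \av O=(\Psi^H,O\Psi^H),\qquad
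\av{O;F}=\av{OF}-\av O\av F .
\]
If spin observables act by left multiplication, this extends
$\av\cdot_{J,W}$. We write $\tau^H_t(A)=e^{itH}Ae^{-itH}$.

We need Hastings' belief propagation formula \cite{Ha}. The probability
density $f_0(t)=\frac4\pi\log\coth(\pi|t|)$ is $O(e^{-2\pi|t|})$ at infinity
and has Fourier transform $\tanh(\omega/4)/(\omega/4)$. For a given site $x$,
put
\[
\Phi^H=\int f_0(t)\,\tau^H_t(h_x)\,dt,\qquad
g^H\phi=\tfrac14(\Phi^H\phi+\phi\,\Phi^H).
\]
The operator $g^H$ is self-adjoint, with $\|g^H\|\le\|h_x\|/2$. Comparing
matrix elements in an eigenbasis of $H$ gives
$\partial_{J_x}e^{-H/2}=-g^He^{-H/2}$. Hence, for every fixed operator $O$ on
the doubled space,
\begin{equation}\label{eq:qbp}
\partial_{J_x}\av O=-\av{g^HO+Og^H}+2\av{g^H}\av O .
\end{equation}

\subsection{Three lemmas}

The first lemma is a Lieb--Robinson bound valid outside a rare local event.
It is proved in Appendix~\ref{app:LR}.

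\begin{lem}\label{lem:LR}
For $x\in\Z^d$ and integers $u\ge8$ there is an event $\cB_x(u)$, determined
by $(h_y)_{y\in B_u(x)}$, with $\PP(\cB_x(u))\le e^{-u}$, outside which the
following holds. If
\begin{equation}\label{eq:pair}
H=H(J)+W,\qquad H'=H(J)+W',\qquad
\supp W,\ \supp W'\subset\{z:|z-x|\ge u-1\},
\end{equation}
and $A$ is supported in $B_{u/4}(x)$, then
$\|\tau^H_t(A)-\tau^{H'}_t(A)\|\le2\|A\|e^{|t|/4-cu}$ for all $t$.
\end{lem}

In particular, for every pair \eqref{eq:pair},
\begin{equation}\label{eq:gloc}
\|g^H-g^{H'}\|\le\|\Phi^H-\Phi^{H'}\|
\le C\|h_x\|\big(e^{-cu}+\one[\cB_x(u)]\big).
\end{equation}

For $R\ge R_*$, writing $L=\lambda(R)$, define
\[
\varepsilon_x(R)=\delta_x(L)+e^{-\sqrt L}+\one[\cB_x(L)]
+\one\Big[\max_{y\in B_R(x)}\|h_y\|>L^\eta\Big].
\]
This variable is at most $4$ and is determined by the disorder in $B_R(x)$.
By (A2) and Markov's inequality,
\begin{equation}\label{eq:Eeps}
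\E\,\varepsilon_x(R)\le\delta(\lambda(R))+CR^{-4d}.
\end{equation}
The second lemma turns insensitivity to boundary terms into a bound in
operator norm. It is proved in Appendix~\ref{app:P}.

\begin{lem}\label{lem:P}
Let $x\in\Z^d$ and $R\ge R_*$. To each $H=H(J)+W$ one can assign a
self-adjoint contraction $P^H$ on the doubled space, supported in
$B_R(x)\cup\supp H$, such that:
\begin{enumerate}
\item[(a)] $P^H\Psi^H=\Psi^H$.
\item[(b)] If $u\ge R$ and $\cB_x(u)$ does not occur, then
$\|P^H-P^{H'}\|\le e^{-cu}$ for every pair \eqref{eq:pair}.
\item[(c)] If $\varepsilon_x(R)<1$ and $H=H(J)$ with $J$ supported in
$B_{R-1}(x)$, then
\[
\big\|P^H\big(g^H-\tfrac12\av{h_x}_{J,0}\big)P^H\big\|\le\varepsilon_x(R).
\]
\end{enumerate}
\end{lem}

The third lemma expresses the derivative of a covariance as a sum of
covariances with small coefficients.

\begin{lem}\label{lem:step}
Let $R_*\le R\le m$. Assume that $\varepsilon_x(R)<1$ and that none of the
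events $\cB_x(u)$, $R\le u\le m$, occurs. Let $O$ be supported outside
$B_R(x)$, let $F$ and $W$ be supported outside $B_m(x)$, and let
$\|O\|,\|F\|\le1$. Then for each $J$ there are operators $O_u$, supported in
$\supp O\cup B_u(x)$, such that
\[
\Big|\partial_{J_x}\av{O;F}-\sum_{u=R}^m\av{O_u;F}\Big|\le e^{-cm},\qquad
\|O_R\|\le6\varepsilon_x(R),\qquad \|O_u\|\le e^{-cu}\quad(u>R).
\]
\end{lem}

\begin{proof}
Let $H=H(J)+W$ and $H_u=\sum_{|y-x|<u}J_yh_y$. Let $c_0$ be half the
expectation of $h_x$ in the Gibbs state of $H_R$. Define a linear map by
\[
D(Y)=P^H\big((g^H-c_0)Y+Y(g^H-c_0)\big)P^H .
\]
Define $D_u$ in the same way, with $H_u$ in place of $H$ and the same $c_0$.
By \eqref{eq:qbp} and Lemma~\ref{lem:P}(a),
\begin{equation}\label{eq:D}
\partial_{J_x}\av Y=-\av{D(Y)}+\av{D(1)}\av Y .
\end{equation}
The pairs $(H_u,H_{u+1})$ and $(H_m,H)$ are of the form \eqref{eq:pair}, at
scales $u$ and $m$ respectively. Since $\|h_x\|\le R$, Lemma~\ref{lem:P}(b)
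and \eqref{eq:gloc} give, for $R_*$ large,
\[
3\|D_u-D_{u-1}\|\le e^{-cu}\quad(R<u\le m),\qquad 6\|D-D_m\|\le e^{-cm}.
\]

Apply \eqref{eq:D} to $Y=OF$, $Y=O$ and $Y=F$, and replace $D$ by $D_m$. As
$F$ is supported outside $B_m(x)$, we have $D_m(YF)=D_m(Y)F$. Thus, up to an
error $6\|D-D_m\|$, the derivative of $\av{O;F}$ equals $\av{T_m;F}$, where
\[
T_u=-D_u(O)+\av{D_u(1)}\,O+\av O\,D_u(1).
\]
Take $O_R=T_R$, and $O_u=T_u-T_{u-1}$ for $u>R$. Since $O$ is supported
outside $B_R(x)$, we have $D_R(O)=D_R(1)O$. Finally,
$\|D_R(1)\|\le2\varepsilon_x(R)$ by Lemma~\ref{lem:P}(c).
\end{proof}

\subsection{The expansion}

The main estimate says that a summability condition on $\delta$ at smaller
scales gives an exponential bound at scale $r$.

\begin{prop}\label{prop}
There is a constant $s_*>0$ such that the following holds. Let $R_0\ge R_*$
and $r\ge1$ be integers, and put $R(t)=\max\{R_0,\lfloor t/8\rfloor\}$. If
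\begin{equation}\label{eq:sum}
\sum_{y\in\Z^d,\ |y|\le2r}\delta\big(\lambda(R(|y|))\big)^{1-\eta}\le s_*,
\end{equation}
then for every finite $X$
\begin{equation}\label{eq:out}
\E\,\Delta_X(r)+\E\,\mathrm{Cor}_X(r)\le C|X|\,r^{d-1}e^{-r/(6R_0)},\qquad
\delta(r)\le Cr^de^{-r/(12R_0)}.
\end{equation}
\end{prop}

\begin{proof}
Let $\Gamma_x(r)=\sup|\partial_{J_x}\av F_{J,W}|$, the supremum being over
all $J$ and all $F,W$ supported outside $B_r(x)$, with $\|F\|\le1$. We first
show that
\begin{equation}\label{eq:Gamma}
\E\,\Gamma_x(r)\le Ce^{-r/(2R_0)}.
\end{equation}
All our bounds are uniform in position, so we take the centre to be $0$. We
may assume $r\ge R_0$, because $\Gamma_0(r)\le2\|h_0\|$.

\medskip\noindent\emph{Step 1. States and gates.}
A \emph{state} $S$ consists of a set $Z\subset B_r(0)$ of erased terms and a
nonempty finite list of boxes $B_{\rho_j}(y_j)\subset B_r(0)$ with
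$\rho_j\ge R_0$. Let $V(S)\le2$ be the supremum of $|\av{O;F}|$ over
\begin{itemize}
\item all $J$ which vanish on $Z$,
\item all $O$ supported in the union of the boxes, with $\|O\|\le1$,
\item all $F,W$ supported outside $B_r(0)$, with $\|F\|\le1$.
\end{itemize}
Define the \emph{reach} and the \emph{envelope} of $S$ by
\[
\ell=\max_j\big(|y_j|+8\rho_j\big),\qquad
\Omega=\bigcup_jB_{3\rho_j}(y_j).
\]
A \emph{gate} is a site $x\notin Z$ such that $B_1(x)$ meets both $\Omega$
and $\Omega^c$. Call $S$ \emph{terminal} if $\ell\ge r$ or there is no gate.
If $\ell<r$ and there is no gate, then $\Omega\subset B_r(0)$ and $\Psi^H$ is
a product across $\Omega$ and $\Omega^c$. In that case $V(S)=0$.

For a nonterminal state, let $x$ be its lexicographically first gate, and put
\[
t=\min_j|x-y_j|,\qquad R=R(t),\qquad m=r-|x|.
\]
By the definition of a gate,
\begin{equation}\label{eq:gate}
|x-y_j|\ge3\rho_j\ \text{ for all }j,\qquad
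|x-y_i|\le3\rho_i+1\le4\rho_i\ \text{ for some }i.
\end{equation}
Let $S'$ be obtained from $S$ by adding $x$ to $Z$. For $R\le u\le m$, let
$S_u$ be obtained from $S$ by adding the box $B_u(x)$, and let $\ell_u$ be
its reach. We have:
\begin{enumerate}
\item[(G1)] $B_R(x)$ is disjoint from every box of $S$;
\item[(G2)] $|x|\le\ell-4\rho_i$ and $m\ge R+(r-\ell)$;
\item[(G3)] $\ell_u\le\ell+8u$ for all $u$, and $\ell_R\le\ell+8R_0$.
\end{enumerate}
Indeed, $R$ and $\rho_j$ are both at most $|x-y_j|/3$, which gives (G1).
Property (G2) follows from \eqref{eq:gate} and $R\le\rho_i$, and it implies
the first part of (G3). If $R>R_0$, then $8R\le t\le4\rho_i$, so
$\ell_R=\ell$. This proves the second part.

\medskip\noindent\emph{Step 2. The recursion.}
For every realization of the disorder and every nonterminal $S$,
\begin{equation}\label{eq:rec}
V(S)\le V(S')+6\varepsilon_x(R)V(S_R)+\sum_{u=R+1}^me^{-cu}V(S_u)
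+\sum_{u=R}^m\one[\cB_x(u)]V(S_u)+e^{-cm}.
\end{equation}
If $\varepsilon_x(R)\ge1$ or one of the events occurs, this follows from
$V(S)\le V(S_u)$. Otherwise, decrease $J_x$ to zero and integrate the bound
of Lemma~\ref{lem:step}. The lemma applies by (G1) and because
$B_m(x)\subset B_r(0)$.

We call the five kinds of terms in \eqref{eq:rec}, in order, an
\emph{erasure}, a \emph{main move}, \emph{tail moves}, \emph{defect moves}
and a \emph{stop}. Gates of nonterminal states lie in $B_r(0)$. A gate which
has been used is either erased or made the centre of a box, so it is never a
gate again. Iterating \eqref{eq:rec} therefore bounds $V(S)$ by a finite sum
over \emph{histories}: sequences of moves ending in a stop or a terminal
state. The weight of a history is the product of its coefficients. A terminal
state contributes the factor $2$ if $\ell\ge r$, and $0$ otherwise. The set
of histories is not random.

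\medskip\noindent\emph{Step 3. Averaging a history.}
Fix a history. Let its defect moves have centres $x_j$ and radii $u_j$, and
let them increase the reach by $G_j\ge0$. Put $E=\bigcap_j\cB_{x_j}(u_j)$.
The boxes $B_{u_j}(x_j)$ may overlap, so we extract disjoint subfamilies in
two ways.

First, the boxes with $2^k\le u_j<2^{k+1}$ are disjoint. Indeed, by
\eqref{eq:gate} a later centre $x_{j'}$ satisfies
$|x_{j'}-x_j|\ge3u_j>u_j+u_{j'}$. Independence gives
\[
-\log\PP(E)\ \ge\sum_{j:\,2^k\le u_j<2^{k+1}}u_j
\ \ge\ 2^{k/2}\sum_{j:\,2^k\le u_j<2^{k+1}}\sqrt{u_j}.
\]
Multiplying by $2^{-k/2}$ and summing over $k\ge0$ yields
$-\log\PP(E)\ge\frac14\sum_j\sqrt{u_j}$.

Second, by (G2) the values swept by the reach during move $j$ lie in the
interval $I_j=[\,|x_j|-8u_j,\ |x_j|+8u_j\,]$ whenever $G_j>0$. Hence
$\bigcup_jI_j$ has length at least $\sum_jG_j$. By the Vitali covering lemma,
some disjoint subfamily has at least a third of that length. The
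corresponding boxes are disjoint, so $-\log\PP(E)\ge\frac1{48}\sum_jG_j$.
Averaging the two bounds,
\begin{equation}\label{eq:PE}
\PP(E)^\eta\le\prod_j\exp\big(-\eta\sqrt{u_j}/8-\eta G_j/96\big).
\end{equation}

Now let $\varepsilon_1,\varepsilon_2,\dots$ be the factors
$\varepsilon_x(R)$ of the main moves. By (G1) they depend on disjoint boxes,
so they are independent. They are at most $4$. H\"older's inequality gives
\[
\E\Big[\one_E\prod_i\varepsilon_i\Big]
\le\PP(E)^\eta\prod_i\big(\E\,\varepsilon_i^{1/(1-\eta)}\big)^{1-\eta}
\le\PP(E)^\eta\prod_i4\,(\E\,\varepsilon_i)^{1-\eta}.
\]
By \eqref{eq:Eeps} and \eqref{eq:PE}, this bound is again a product over the
moves. Thus $\E V(S)\le\bar V(S)$, where $\bar V$ has the terminal values
$2$ and $0$ specified above and satisfies \eqref{eq:rec} with equality after
the substitutions
\[
6\varepsilon_x(R)\ \to\ C\big(\delta(\lambda(R))^{1-\eta}+R^{-2d}\big),
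\qquad
\one[\cB_x(u)]\ \to\ e^{-\eta\sqrt u/8-\eta(\ell_u-\ell)/96}.
\]

\medskip\noindent\emph{Step 4. Summing the histories.}
Let $w_u$ be the total coefficient of $\bar V(S_u)$ in this nonrandom
recursion. Take $R_*\ge\max\{16/c,\,96/\eta\}$. By (G3),
\begin{equation}\label{eq:p}
e^{-cR}+\sum_{u=R}^mw_u\,e^{(\ell_u-\ell)/R_0}\le
p(R):=C_*\big(\delta(\lambda(R))^{1-\eta}+R^{-2d}\big)
\end{equation}
with a constant $C_*$ independent of $R_0$. We have
$\sum_{y\in\Z^d}R(|y|)^{-2d}\le CR_0^{-d}$. So for $s_*$ small and $R_*$
large, \eqref{eq:sum} implies
\begin{equation}\label{eq:budget}
\sum_{|y|\le2r}p(R(|y|))\le\tfrac18 .
\end{equation}
Define
\[
b(S)=\sum_j\ \sum_{z\in B_r(0)\setminus Z}p\big(R(|z-y_j|)\big),\qquad
\Theta(S)=2\exp\big(4b(S)+(\ell-r)/R_0\big).
\]
We claim that $\bar V(S)\le\Theta(S)$. This is clear for terminal states,
and we argue by induction on the length of the longest history starting at
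$S$. With $p=p(R)\le1/8$,
\[
b(S')\le b(S)-p,\qquad b(S_u)\le b(S)+\tfrac18,\qquad
e^{-cm}\le e^{-cR}\,\Theta(S).
\]
These follow from the choice of $R$, from \eqref{eq:budget} and from (G2),
respectively. By \eqref{eq:p},
\[
\bar V(S)\le\Theta(S)\big(e^{-4p}+e^{1/2}p\big)\le\Theta(S),
\]
since $e^{-4p}\le1-2p$ for $0\le p\le1/8$. This proves the claim. In
particular, for the state $S^\rho$ with $Z=\emptyset$ and the single box
$B_\rho(0)$,
\begin{equation}\label{eq:ball}
\E\,V(S^\rho)\le4e^{(8\rho-r)/R_0},\qquad R_0\le\rho\le r .
\end{equation}

\medskip\noindent\emph{Step 5. The influence of one term.}
Let $g_\rho=g^{H_\rho}$, with the truncations $H_\rho$ centred at $0$. By
\eqref{eq:qbp},
\[
|\partial_{J_0}\av F|\le2|\av{g_{R_0};F}|
+2\sum_{\rho=R_0+1}^r|\av{g_\rho-g_{\rho-1};F}|+4\|g^H-g_r\| .
\]
By \eqref{eq:gloc} and (A2), $\sup_J\|g_\rho-g_{\rho-1}\|$ has $L^2(\PP)$
norm at most $Ce^{-c\rho}$. Likewise $\sup_{J,W}\|g^H-g_r\|$ has norm at most
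$Ce^{-cr}$. Using Cauchy--Schwarz, $V^2\le2V$ and \eqref{eq:ball},
\[
\E\,\Gamma_0(r)\le
C\sum_{\rho\ge R_0}e^{-c(\rho-R_0)}e^{(8\rho-r)/(2R_0)}+Ce^{-cr}.
\]
For $R_*$ large this is \eqref{eq:Gamma}.

\medskip\noindent\emph{Step 6. General observables.}
Condition \eqref{eq:sum} persists when $r$ decreases. The bounds
\eqref{eq:out} are trivial for bounded $r$, so let $r\ge18$. Let $\Sigma$ be
the set of sites at distance $\lfloor r/2\rfloor$ or $\lfloor r/2\rfloor+1$
from $X$. Then $|\Sigma|\le C|X|r^{d-1}$. For $x\in\Sigma$, the box
$B_{\lfloor r/3\rfloor}(x)$ meets neither $X$ nor
$\{z:\dist(z,X)\ge r\}$.

Turn off the terms in $\Sigma$ one by one. This changes each of $\av F$,
$\av{F'}$ and $\av{FF'}$ by at most
$\sum_{x\in\Sigma}\Gamma_x(\lfloor r/3\rfloor)$. In the resulting state
$\av F$ does not depend on $W$, and $\av{F;F'}=0$. Therefore
\[
\Delta_X(r)+\mathrm{Cor}_X(r)\le
5\sum_{x\in\Sigma}\Gamma_x(\lfloor r/3\rfloor),
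\]
which gives the first bound in \eqref{eq:out}. Finally,
$\delta_x(r)\le\min\{1,\|h_x\|\Delta_{B_1(x)}(r-1)\}$. Since
$\min\{1,y\}\le\sqrt y$, Cauchy--Schwarz yields
\begin{equation}\label{eq:conv}
\delta(r)^2\le m_1\sup_x\E\,\Delta_{B_1(x)}(r-1).
\end{equation}
The second bound follows.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $k=4d(d+1)$. All the inequalities below hold once $L_0$ is large.

We first improve the power at a single scale. Apply Proposition~\ref{prop}
with
\[
R_0=\lceil L^{d+4\eta}\rceil,\qquad r=L_1:=\lceil L^{d+5\eta}\rceil .
\]
We have $\lambda(R_0)\ge L$, and $\delta$ is nonincreasing. So the sum in
\eqref{eq:sum} is at most $CL_1^dL^{-\alpha(1-\eta)}$, which is at most
$s_*$ by \eqref{eq:eta}. Hence
\begin{equation}\label{eq:L1}
\delta(L_1)\le CL_1^de^{-L^\eta/24}\le L_1^{-k(d+2)}.
\end{equation}

Next we show by induction that $\delta(r)\le r^{-k}$ for every $r\ge L_1$.
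For $r\le L_1^{d+2}$ this follows from \eqref{eq:L1} and monotonicity. Let
$r>L_1^{d+2}$, and now take $R_0=L_1^{d+1}$. Every scale $R$ in
\eqref{eq:sum} satisfies
\[
R_0\le R\le r,\qquad L_1\le\lambda(R)<r,\qquad
\lambda(R)\ge\tfrac12R^{1/(d+1)}.
\]
By the induction hypothesis,
$\delta(\lambda(R))^{1-\eta}\le\lambda(R)^{-k/2}\le CR^{-2d}$. The sum in
\eqref{eq:sum} is therefore at most $CR_0^{-d}\le s_*$. Since
$r/R_0\ge r^{1/(d+2)}$, Proposition~\ref{prop} gives
\[
\delta(r)\le Cr^d\exp\big(-r^{1/(d+2)}/12\big)\le r^{-k}.
\]
This completes the induction. It also shows that \eqref{eq:sum} holds for
all $r$ with the fixed value $R_0=L_1^{d+1}$. Thus \eqref{eq:out} gives
\eqref{eq:mix} with $\mu=1/(7R_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Inequality \eqref{eq:conv} holds for every interaction, and it gives the
first assertion. Choose $L\ge L_0$ with $\delta(L)\le\frac12L^{-\alpha}$.

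By Duhamel's formula, changing a Hamiltonian by $Y$ changes its Gibbs state
by at most $2\|Y\|$ in trace norm. Writing $v_y=h'_y-h_y$, we obtain
\[
\delta'_x(L)\le\delta_x(L)+2\|v_x\|
+\min\Big\{1,\ 4\|h_x\|\sum_{y\in B_L(x)}\|v_y\|\Big\}.
\]
Therefore $\delta'(L)\le\delta(L)+2\epsilon+2(m_1|B_L(0)|\epsilon)^{1/2}$.
For small $\epsilon$ this is at most $L^{-\alpha}$, and
Theorem~\ref{thm:main} applies to $h'$.
\end{proof}

\section{Consequences}

\subsection{Examples in the Griffiths regime}

Being mixing does not depend on the choice of the bounds $m_k$. They may
therefore be enlarged to accommodate a given perturbation.

Consider a bond-diluted model
\begin{equation}\label{eq:dilute}
h_x=b_x+\sum_{i=1}^dn_{x,i}\,\varphi_{x,i}+\epsilon\,v_x .
\end{equation}
Here $b_x$ acts at $x$, $\varphi_{x,i}$ acts on the bond $\{x,x+e_i\}$, and
$v_x$ acts in $B_1(x)$. These operators are self-adjoint, independent for
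different $x$, and have moments bounded as in (A2). The $n_{x,i}$ are
independent Bernoulli variables of mean $p$, independent of the operators.

\begin{cor}\label{cor:dilute}
If $p$ is below the bond percolation threshold of $\Z^d$, then
\eqref{eq:dilute} is mixing for all sufficiently small $|\epsilon|$.
\end{cor}

\begin{proof}
Let $\epsilon=0$. Then $\delta_x(L)=0$ unless an open path joins $B_1(x)$ to
a site at distance $L$ from $x$. Below the threshold this has probability
exponentially small in $L$ \cite{Me,AB}. Apply Theorems~\ref{thm:main}
and~\ref{thm:open}.
\end{proof}

No smallness or commutativity is required of $b_x$ and $\varphi_{x,i}$.
Taking them to be zero shows that every interaction is mixing at
sufficiently high temperature, even when its couplings are unbounded.

For a classical interaction, that is, one diagonal in a product basis, only
classical boundary conditions need to be tested. Indeed, let $L\ge4$. The
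spins in $B_{L-1}(x)$ commute with $H(J)+W$. Tracing out the other spins
leaves a positive weight which depends only on the spins at distances $L-2$
and $L-1$ from $x$. So $\av{h_x}_{J,W}$ is an average of classical
expectations conditioned on those two layers. Consequently, a classical
disordered model which passes this classical test remains mixing under small
quantum perturbations.

\subsection{Smoothness of the free energy}

For classical systems with unbounded disorder, infinite differentiability in
perturbative regimes was proved by von Dreifus, Klein and Perez \cite{DKP}.
The following quantum statement covers the whole mixing regime.

\begin{thm}\label{thm:smooth}
Suppose the law of $h$ is translation invariant. The quenched pressure
\[
\mathsf p(\beta)=\lim_{N\to\infty}\frac1{|B_N(0)|}\,
\E\log\Tr\exp\Big(-\beta\sum_{|y|\le N}h_y\Big),
\]
with the trace taken in $B_{N+1}(0)$, is $C^\infty$ on the open set of
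$\beta>0$ for which $\beta h$ is mixing.
\end{thm}

\begin{proof}
The limit exists by the usual subadditivity argument. By
Theorem~\ref{thm:open}, each point of the set has a neighbourhood which is a
compact interval $I$ on which \eqref{eq:mix} holds uniformly. Constants in
this proof may depend on $I$.

Let $f_r(\beta)$ be the mean expectation of $h_0$ in the Gibbs state of
$\beta\sum_{|y|\le r}h_y$. On $I$,
\[
|f_{r+1}-f_r|\le\E\big[\|h_0\|\,\Delta_{B_1(0)}(r-1)\big]\le Ce^{-\mu r/2}.
\]
The $k$th derivative of this Gibbs expectation is bounded by
$C_k\|h_0\|(\sum_{|y|\le r}\|h_y\|)^k$. So (A2) gives
$\|f_r\|_{C^k(I)}\le C_kr^{dk}$. The Landau--Kolmogorov inequality
$\|f\|_{C^k(I)}^2\le C_k\|f\|_{C^0(I)}\|f\|_{C^{2k}(I)}$ now shows that
$\sum_r\|f_{r+1}-f_r\|_{C^k(I)}<\infty$ for every $k$. Hence $f=\lim f_r$ is
smooth.

The derivative of the finite-volume pressure is minus the spatial average of
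$\E\av{h_y}$. By \eqref{eq:mix} it converges to $-f$, uniformly on $I$. Thus
$\mathsf p'=-f$.
\end{proof}

\subsection{Lower bounds at the edge of the mixing regime}

By Theorem~\ref{thm:main}, an interaction which is not mixing satisfies
\begin{equation}\label{eq:lower}
\delta(L)>L^{-\alpha}\qquad\text{for every }L\ge L_0 .
\end{equation}
By Theorem~\ref{thm:open}, this applies at boundary points of the mixing
regime. We combine it with the change-of-measure idea of Chayes, Chayes,
Fisher and Spencer \cite{CCFS}. They bound a length defined by finite-size
scaling events. Here \eqref{eq:lower} allows us to bound a rate of
exponential decay.

Let the $h_x$ be translates of independent variables with law
$(1-p)Q_0+pQ_1$, where $Q_0$ and $Q_1$ have all moments. Define
\[
\xi(p)=\inf\{\xi>0:\ \delta_p(L)\le e^{1-L/\xi}\text{ for all }L\ge1\}.
\]
Since $\delta_p\le1$, this length is finite exactly when the interaction is
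mixing.

\begin{thm}\label{thm:harris}
If the interaction is not mixing at $p_c\in(0,1)$, then there is $c'>0$ such
that for all $p\ne p_c$ close to $p_c$
\[
\xi(p)\ge c'\,\frac{|p-p_c|^{-2/d}}{\log(1/|p-p_c|)} .
\]
\end{thm}

\begin{proof}
Let $L=\lfloor|p-p_c|^{-2/d}\rfloor$. Consider the labels which choose
between $Q_0$ and $Q_1$ at the sites of $B_L(0)$. Their likelihood ratio, of
$p_c$ relative to $p$, has second moment
\[
\Big(1+\frac{(p-p_c)^2}{p(1-p)}\Big)^{|B_L(0)|}\le C',
\]
where $C'$ depends only on $d$ and $p_c$. By \eqref{eq:lower},
Cauchy--Schwarz and $\delta_x\le1$,
\[
L^{-2\alpha}\le\delta_{p_c}(L)^2\le C'\delta_p(L)\le C'e^{1-L/\xi(p)}.
\]
Take logarithms.
\end{proof}

\appendix

\section{A Lieb--Robinson bound with unbounded couplings}\label{app:LR}

We prove Lemma~\ref{lem:LR} by an expansion in self-avoiding paths, of the
kind used in \cite{CL}. Let $n=\lfloor u/4\rfloor$ and
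\[
\mathcal S=\sum_{y_1,\dots,y_n}\ \prod_{i=1}^n\|h_{y_i}\|,
\]
where the $y_i$ are distinct, $|y_1-x|\le n+1$ and $|y_{i+1}-y_i|\le2$. All
these sites lie in $B_u(x)$. By independence,
$\E\,\mathcal S\le(2n+3)^d(5^dm_1)^n$. Thus, for a large constant $v\ge1$, the
event $\cB_x(u)=\{\mathcal S>v^n\}$ has probability at most $e^{-u}$.

Let $t\ge0$; negative times are treated in the same way. Put
$Y_t=e^{-itH'}e^{itH}$, so that
$\|\tau^H_t(A)-\tau^{H'}_t(A)\|=\|[A,Y_t]\|$. Let $N$ be the set of $y$ with
$J_y\neq0$ for which $B_1(y)$ meets $\supp A$. Define $Y^1_t$ like $Y_t$,
with $\sum_{y\in N}J_yh_y$ removed from both Hamiltonians. Then $Y^1_t$
commutes with $A$. Differentiating $e^{-i(t-s)H'}Y^1_se^{i(t-s)H}$ in $s$
gives
\[
\|[A,Y_t]\|\le2\|A\|\,\|Y_t-Y^1_t\|
\le2\|A\|\sum_{y\in N}\int_0^t\|[h_y,Y^1_s]\|\,ds .
\]

Repeat the argument with $h_y$ in place of $A$ and the depleted
Hamiltonians, for a total of $n$ steps. The operators playing the role of $A$
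are supported in $B_{3n-2}(x)$, so they commute with $W$ and $W'$. A removed
term is never used again. Bounding the last commutator by $2\|h_{y_n}\|$, we
find that outside $\cB_x(u)$
\[
\|[A,Y_t]\|\le2\|A\|\frac{(2t)^n}{n!}\,\mathcal S\le2\|A\|e^{2evt-n}.
\]
The left side is also at most $2\|A\|$. Apply $\min\{1,y\}\le y^{1/(24v)}$
and $n\ge u/8$ to obtain the lemma. \qed

\section{The relaxation operator}\label{app:P}

This appendix proves Lemma~\ref{lem:P}. The construction uses filtered
operators satisfying exact detailed balance, as in quantum Gibbs samplers
\cite{CKG,CR}. The link between approximate detailed balance and local
minimality of the free energy was developed in \cite{BCV}, and its exact form
goes back to Araki and Sewell \cite{AS}. We give a direct proof of the
version needed here.

\subsection{Recognizing a Gibbs state with a boundary term}

Let $B\subset\Lambda$ be finite sets, and let $n=|B|$. Let $\cU$ be the set
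of the $q^{2n}$ tensor products of Weyl (generalized Pauli) unitaries on $B$.
It contains the identity. The average
$\mathcal E(Y)=q^{-2n}\sum_{U\in\cU}U^*YU=q^{-2n}\sum_{U\in\cU}UYU^*$ equals
$q^{-n}1_B\otimes\Tr_BY$.

\begin{lem}\label{lem:recog}
Let $\sigma>0$ be a density matrix on $\Lambda$ and let $H$ be self-adjoint.
Put $G=\log\sigma+H$ and $\zeta=\max_{U\in\cU}\|[G,U]\sigma^{1/2}\|_2$. There
is a self-adjoint $W$, supported in $\Lambda\setminus B$, such that
$\sigma_W=e^{-H-W}$ is a density matrix and
\[
\|\sigma-\sigma_W\|_1^2\le3q^n\zeta .
\]
\end{lem}

\begin{proof}
Minimize $\Tr e^{-H-W}+\Tr\sigma W$ over self-adjoint $W$ supported in
$\Lambda\setminus B$. In an eigenbasis of $W$, with eigenvalues $w_i$, this
function is at least $\sum_i(e^{-\|H\|-w_i}+\sigma_{ii}w_i)$. Since
$\sigma>0$, it tends to infinity with $\|W\|$, so a minimizer exists. At the
minimizer the gradient vanishes, which says that
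$\Tr_B\sigma_W=\Tr_B\sigma$.

Let $Y=G-\mathcal E(G)=q^{-2n}\sum_UU^*[U,G]$. Then
$\|Y\sigma^{1/2}\|_2\le\zeta$. Since $[Y,U]=[G,U]$, also
$\|YU\sigma^{1/2}\|_2\le2\zeta$ for all $U\in\cU$. Equality of the partial
traces gives
\[
\sigma_W\le\sum_UU\sigma_WU^*=\sum_UU\sigma U^*,
\qquad\text{so}\qquad \Tr\sigma_WY^2\le4q^{2n}\zeta^2 .
\]
Pinsker's inequality states that
$\Tr\sigma(\log\sigma-\log\sigma')\ge\frac12\|\sigma-\sigma'\|_1^2$ for
density matrices. Using it in both orders,
\[
\|\sigma-\sigma_W\|_1^2\le\Tr(\sigma-\sigma_W)(G+W)
=\Tr(\sigma-\sigma_W)Y\le\zeta+2q^n\zeta .
\]
The equality holds because $W+\mathcal E(G)$ is supported outside $B$.
\end{proof}

\subsection{Construction and locality}

Let $f$ be analytic and exponentially decaying in the strip
$|\mathrm{Im}\,\omega|\le1$, and put
$N(f)=\sup_{|y|\le1}\int|f(\omega+iy)|\,d\omega$. Shifting the contour gives
\begin{equation}\label{eq:four}
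f(\omega)=\int\check f(t)e^{it\omega}dt,\qquad
|\check f(t)|\le N(f)e^{-|t|}.
\end{equation}
Decompose an operator as the finite sum $A=\sum_\omega A_\omega$, where
$[H,A_\omega]=\omega A_\omega$, and set
\[
f[A]=\sum_\omega f(\omega)A_\omega=\int\check f(t)\,\tau_t^H(A)\,dt .
\]
Then $\|f[A]\|\le2N(f)\|A\|$.

Fix $x$ and $R\ge R_*$, and put
\[
L=\lambda(R),\qquad B=B_{L-1}(x),\qquad
\kappa=\exp(-L^{d+2\eta}),\qquad T=\exp(L^{d+3\eta}).
\]
Note that $n=|B|\le(2L)^d$ and $L^{d+4\eta}\le R\le CL^{d+1}$. We use the
filters
\[
\chi(\omega)=\frac1{1+\kappa\cosh\omega},\qquad
\tilde\chi(\omega)=e^{\omega/2}\chi(\omega).
\]
For real $\omega$ and $|y|\le1$ we have
$|\chi(\omega+iy)|\le(1+\frac\kappa2\cosh\omega)^{-1}$. Hence
$N(\chi),N(\tilde\chi)\le C/\kappa$.

On the doubled space, let $\cJ\phi=\phi^*$ and define
\begin{gather*}
a_{U,s}\,\phi=\tau^H_s(\chi[U])\,\phi-\phi\,\tau^H_s(\tilde\chi[U]),\qquad
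K_0=\sum_{U\in\cU}\int e^{-|s|}\,a_{U,s}^*a_{U,s}\,ds,\\
K^H=K_0+\cJ K_0\cJ,\qquad P^H=e^{-TK^H}.
\end{gather*}
The operator $K^H$ is nonnegative and commutes with $\cJ$. It is built from
left and right multiplications by operators supported in $B\cup\supp H$. So
$P^H$ is a self-adjoint contraction with the required support.

The identity $U_\omega e^{-H/2}=e^{\omega/2}e^{-H/2}U_\omega$ shows that
$a_{U,s}\Psi^H=0$. Since $\cJ\Psi^H=\Psi^H$, this proves (a).

By \eqref{eq:four}, $\|K^H\|\le Cq^{2n}\kappa^{-2}\le T$. In the situation of
(b) we have $B\subset B_{u/4}(x)$. Lemma~\ref{lem:LR} and \eqref{eq:four}
then give $\|K^H-K^{H'}\|\le Cq^{2n}\kappa^{-2}e^{-cu}$. By Duhamel's formula,
\[
\|P^H-P^{H'}\|\le T\|K^H-K^{H'}\|\le T^2e^{-cu}\le e^{-cu/2},
\]
because $u\ge L^{d+4\eta}$. This proves (b).

\subsection{The norm bound}

It remains to prove (c). All operators involved are supported in
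$\Lambda=B_R(x)$, so we work in that volume and drop the superscript $H$. The
hypothesis $\varepsilon_x(R)<1$ implies that $\delta_x(L)<1$, that $\cB_x(L)$
does not occur, and that $\|h_y\|\le M:=L^\eta$ on $\Lambda$. Put
$c_0=\frac12\av{h_x}_{J,0}$ and $Q=P(g-c_0)P$. Note that $\|g-c_0\|\le M$.

\medskip\noindent\emph{Step 1. Reduction to an almost annihilated vector.}
The operator $Q$ is self-adjoint and commutes with $\cJ$. So
$\|Q\|=|(\phi',Q\phi')|$ for some Hermitian unit vector $\phi'$. If
$\|P\phi'\|_2\le e^{-L}$, then $\|Q\|\le Me^{-2L}$ and we are done.
Otherwise $\phi''=P\phi'/\|P\phi'\|_2$ is Hermitian and
\[
\|Q\|\le|(\phi'',(g-c_0)\phi'')|,\qquad
\|K^{1/2}\phi''\|_2\le e^LT^{-1/2}.
\]

Let $\nu=\exp(-R^{d+1})$. Replace by $\nu$ each eigenvalue of $\phi''$ whose
modulus is less than $\nu$, and normalize. The resulting Hermitian unit
vector $\phi$ satisfies $\|\phi-\phi''\|_2\le2\nu q^{|\Lambda|/2}\le1/T$.
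Since $\|K\|\le T$,
\begin{equation}\label{eq:phi}
\|Q\|\le|(\phi,(g-c_0)\phi)|+2M/T,\qquad
\|K^{1/2}\phi\|_2\le2e^LT^{-1/2}.
\end{equation}
The eigenvalues $\phi_i$ of $\phi$ obey $\nu/2\le|\phi_i|\le1$. Put
\[
\sigma=\phi^2,\qquad G=\log\sigma+H,\qquad
\theta_{ij}=\log(\phi_j^2/\phi_i^2).
\]
Then $\|G\|$ and all $|\theta_{ij}|$ are at most $CR^{d+1}$. We estimate the
number $\zeta$ of Lemma~\ref{lem:recog} by splitting each $U\in\cU$ into
$\chi^2[U]$ and a remainder. Note that $\|Y\sigma^{1/2}\|_2=\|Y\phi\|_2$ for
every $Y$.

\medskip\noindent\emph{Step 2. Low frequencies.}
In an eigenbasis of $\phi$, with $s_{ij}$ the sign of $\phi_i\phi_j$,
\begin{align*}
(a_{U,s}\phi)_{ij}&=\sum_\omega e^{is\omega}\chi(\omega)
\big(1-s_{ij}e^{(\omega-\theta_{ij})/2}\big)(U_\omega)_{ij}\,\phi_j,\\
\big([G,\chi^2[U]]\,\phi\big)_{ij}&=\sum_\omega\chi(\omega)^2
(\omega-\theta_{ij})(U_\omega)_{ij}\,\phi_j .
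\end{align*}
The second expression therefore equals
$\int\check k_{ij}(s)(a_{U,s}\phi)_{ij}\,ds$, where
\[
k_{ij}(\omega)=\chi(\omega)\,
\frac{\omega-\theta_{ij}}{1-s_{ij}e^{(\omega-\theta_{ij})/2}} .
\]
Both functions $z/(1\mp e^{z/2})$ are analytic in $|\mathrm{Im}\,z|\le1$ and
bounded there by $C(1+|z|)$. Thus $N(k_{ij})\le CR^{d+1}/\kappa$. Use
\eqref{eq:four} and Cauchy--Schwarz in $s$, and sum over $i,j$. With
\eqref{eq:phi} this gives
\begin{equation}\label{eq:low}
\big\|[G,\chi^2[U]]\,\phi\big\|_2\le CR^{d+1}\kappa^{-1}\|K^{1/2}\phi\|_2
\le\exp(-L^{d+\eta}).
\end{equation}

\medskip\noindent\emph{Step 3. High frequencies.}
Expand $\ad_H^kU$ in nested commutators. After $j$ commutators the support
has at most $n+j3^d$ sites, and each site meets at most $3^d$ terms. Hence
\[
\|\ad_H^kU\|\le(2M3^d)^k(n+k3^d)^k\le k!\,e^n\big(2M3^de^{3^d}\big)^k .
\]
With $a=(4M3^de^{3^d})^{-1}$ it follows that $\|\cosh(a\ad_H)U\|\le2e^n$.
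Now
\[
U-\chi^2[U]=f\big[\cosh(a\ad_H)U\big],\qquad
f(\omega)=\frac{1-\chi(\omega)^2}{\cosh(a\omega)} .
\]
For real $\omega$ and $|y|\le1$,
\[
|1-\chi(\omega+iy)^2|\le2\min\{2,\kappa e^{|\omega|}\}
\le4(\kappa e^{|\omega|})^{a/2},\qquad
|\cosh a(\omega+iy)|\ge\tfrac14e^{a|\omega|}.
\]
So $N(f)\le Ca^{-1}\kappa^{a/2}$. Since $\kappa^{a/2}=\exp(-cL^{d+\eta})$ and
$n\le(2L)^d$, we get $\|U-\chi^2[U]\|\le\exp(-cL^{d+\eta})$ with a smaller
$c$. Together with \eqref{eq:low} and $\|G\|\le CR^{d+1}$, this yields
$\zeta\le\exp(-cL^{d+\eta})$.

\medskip\noindent\emph{Step 4. Conclusion.}
By Lemma~\ref{lem:recog} there is a boundary term $W$, supported in
$\{z:|z-x|\ge L\}$, with $\|\sigma-\sigma_W\|_1\le e^{-L}$. The state
$\sigma_W$ is invariant under $\tau^{H+W}$, so
$\Tr\sigma_W\Phi^{H+W}=\av{h_x}_{J,W}$. By \eqref{eq:gloc} at scale $L$,
$\|\Phi^H-\Phi^{H+W}\|\le CMe^{-cL}$. Since
$(\phi,g\phi)=\frac12\Tr\sigma\Phi^H$, we conclude from \eqref{eq:phi} that
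\[
\|Q\|\le\tfrac12\big|\av{h_x}_{J,W}-\av{h_x}_{J,0}\big|+CMe^{-cL}
\le\delta_x(L)+e^{-\sqrt L}\le\varepsilon_x(R).
\]
The middle inequality uses $\delta_x(L)<1$. This completes the proof of
Lemma~\ref{lem:P}. \qed

\end{document}
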